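\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\bn}{\bigskip\noindent}
\newcommand{\sn}{\smallskip\noindent}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\bf\Large On the moment problem of semi-algebraic sets\\[2mm] without bounded polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bn
{\bf 1. Introduction and main results}

\sn
Schm\"udgen's fibre theorem [S2], which extends his solution [S1] of the compact case, reduces the moment problem on a closed semi-algebraic set to the fibres of polynomials that are bounded on the set. It was reproved by Netzer [N], and extended to quadratic modules in [CMN] and to finitely generated algebras in [S3]. None of these versions gives information if all bounded polynomials are constant. In the opposite direction, Scheiderer [Sc] showed that degree bounds for weighted sums of squares exclude the moment property in dimension at least two. Mondal and Netzer [MN] found regular sets in the plane to which neither theorem applies, and they left the moment problem for these sets open.

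In this paper the fibre theorem is extended from polynomials to a class of {\it entire} maps (Theorem 1). For regular sets in the plane the extension closes the gap: it applies precisely when the growth condition that gives degree bounds fails. This yields a necessary and sufficient criterion for the moment property (Theorem 2). In particular, the moment problem of the set of Mondal and Netzer has an affirmative solution, although every polynomial bounded on it is constant.

For a finite sequence $f=(f_1,\dots,f_k)$ in $\dR[x]=\dR[x_1,\dots,x_d]$, put $K_f=\{x\in\dR^d:f_j(x)\ge0 \text{ for all } j\}$ and let $T_f$ be the preorder generated by $f$. Let $T_f^\vee$ be the cone of linear functionals on $\dC[x]$ that are non-negative on $T_f$. Following [S2], $f$ has property $(MP)$ if each $L\in T_f^\vee$ is integration with respect to a positive measure on $\dR^d$. It has property $(SMP)$ if the measure can always be chosen on $K_f$.

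If an algebraic set $C$ is given by real equations $q_1=\dots=q_l=0$, we write $f|C$ for the sequence $(f,\pm q_1,\dots,\pm q_l)$. By [S2, Corollary 4], $T_{f|C}^\vee$ consists of those $L\in T_f^\vee$ which annihilate all polynomials vanishing on $K_f\cap C$. So the choice of equations is irrelevant. Both properties pass from $f$ to $f|C$, because a measure with $\int q_j^2d\mu=0$ is carried by $\{q_j=0\}$.

We write $|\cdot|$ for the Hermitian norm and ``psh'' for plurisubharmonic.

\mn
{\bf Definition.} An entire map $h=(h_1,\dots,h_n):\dC^d\to\dC^n$ with $h(\dR^d)\subseteq\dR^n$ is {\it tame} if there are finite tuples $t=(t_j)$ and $s=(s_i)$ of real polynomials and a number $m_0\in\dN$ as follows. The tuple $t$ contains $1,x_1,\dots,x_d$, the tuple $s$ contains $t$, and with
$$\sigma=|s|/|t|\ge1,\qquad \Omega_R=\{z\in\dC^d:\sigma(z)<R\}$$
the following two conditions hold.

\sn
(T1) $h$ and $\sigma$ are bounded on the same subsets of $\dC^d$.

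\sn
(T2) For each $R$ there is an $R'>R$ such that for every $k\in\dN$ some psh function $u$ on $\dC^d$ satisfies $0\le u\le C_k\log(2|t|)$ everywhere, $u\le m_0\log(2|t|)$ on $\Omega_R$, and $u\ge k$ outside $\Omega_{R'}$.

\mn
Every real polynomial map $h$ is tame. Take $t=(1,x_1,\dots,x_d)$ and $s=(t,h_1t,\dots,h_nt)$, so that $\sigma^2=1+|h|^2$, and put $u=k\log^+(\sigma/R)$. Hence the following result contains Theorem 1 of [S2].

\mn
{\bf Theorem 1.} {\it Let $h$ be a tame map which is bounded on $K_f$. Then the fibres $C_\lambda=\{z\in\dC^d:h(z)=\lambda\}$, $\lambda\in\dR^n$, are algebraic sets defined over $\dR$. The sequence $f$ has property $(MP)$ (resp. $(SMP)$) if and only if $f|C_\lambda$ has this property for all $\lambda\in h(K_f)$.}

\mn
Let $\cB_m(K)$ be the space of real polynomials that are $O((1+|x|)^m)$ on $K$. The set $K$ is {\it totally stable} if all $\cB_m(K)$ are finite-dimensional. It is {\it regular at infinity} if, outside a compact set, it is the closure of its interior. A {\it curve} in the plane is the zero set of a non-zero real polynomial.

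\mn
{\bf Theorem 2.} {\it Suppose that $K_f\subseteq\dR^2$ is regular at infinity.\\
(i) Some non-constant tame map is bounded on $K_f$ if and only if $K_f$ is not totally stable. If in this case $\cB_0(K_f)=\dR$, the map can be chosen injective outside a curve.\\
(ii) The sequence $f$ has property $(MP)$ (resp. $(SMP)$) if and only if $K_f$ is not totally stable and $f|C$ has property $(MP)$ (resp. $(SMP)$) for every curve $C$.}

\mn
Thus total stability is the only obstruction in the plane that is not visible on curves. For the moment problem on curves we refer to [P]. Both hypotheses of Theorem 2 are needed. We show that the criterion for $(SMP)$ is false for planar sets that are not regular at infinity, and that its natural analogue is false for regular sets in $\dR^3$.

In Section 2 we prove that each $L\in T_f^\vee$ extends to an algebra of entire functions. Theorem 1 is derived from this in Section 3. Section 4 contains the construction of a psh function, from which the tame maps of Theorem 2 are obtained in Section 5. Applications and counterexamples follow in Section 6. The letters $c,C$ denote positive constants whose values may change.

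\bn
{\bf 2. Continuity of positive functionals}

\sn
In this section and the next, $h$ is a tame map which is bounded on $K_f$. We use the division theorem of Skoda [Sk, Th\'eor\`eme 1] and H\"ormander's estimate [H\"o, Theorem 4.4.2] in the following form. Integrals refer to Lebesgue measure, on $\dC^d$ unless stated otherwise.

\mn
{\bf Lemma 3.} {\it Let $\varphi$ be psh on $\dC^d$.\\
(i) Let $g=(g_i)\not\equiv0$ be a finite tuple of entire functions. If $a$ is entire and $I=\int|a|^2|g|^{-2d-4}e^{-\varphi}<\infty$, then $a=\sum g_ia_i$ with entire functions $a_i$ such that $\sum\int|a_i|^2|g|^{-2d-2}e^{-\varphi}\le(d+1)I$.\\
(ii) If $\gamma$ is a $\db$-closed $(0,1)$-form and $I=\int|\gamma|^2e^{-\varphi}<\infty$, then $\gamma=\db v$ with $\int|v|^2(1+|z|^2)^{-2}e^{-\varphi}\le I$.}

\mn
Put $\|a\|_{m,R}=\sup_{\Omega_R}|a|/|t|^m$. Let $\cO_m$ be the space of entire functions $a$ such that $\|a\|_{m,R}<\infty$ for all $R$. The union $\cO$ of these spaces is a $\ast$-algebra with involution $a^\ast(z)=\overline{a(\bar z)}$. It contains $\dC[x]$, and $h_j\in\cO_0$ by (T1).

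By resolution of singularities there is a smooth projective completion $X$ of $\dC^d$ on which $s$ and $t$ define morphisms to projective spaces. The polar divisor $D$ of $t$ has support $X\setminus\dC^d$, and $|t|^{-1}$ defines a smooth metric on $\cO_X(D)$. The function $1/\sigma$ extends continuously to $X$. Hence the sets $\{\sigma\le R\}$ are compact in $X$ and exhaust the open set $U=\{\sigma<\infty\}$.

\mn
{\bf Lemma 4.} {\it There is an $m_1\in\dN$ such that for all $m$ and $R$, every set of holomorphic functions which is bounded in $L^2(\Omega_{2R},|t|^{-2m})$ is precompact in $L^2(\Omega_R,|t|^{-2m})$ and bounded for $\|\cdot\|_{m+m_1,R}$.}

\mn
{\bf Proof.} The norm of $a$ in $L^2(\Omega_{2R},|t|^{-2m})$ is the $L^2$-norm of $a\,dz_1\wedge\dots\wedge dz_d$, regarded as a section of $K_X+mD$ over $\{\sigma<2R\}\subseteq X$. Square integrable holomorphic sections extend across $D$. So Montel's theorem and the mean value inequality apply on the compact set $\{\sigma\le R\}$. For a smooth metric on $K_X$, the length of $dz_1\wedge\dots\wedge dz_d$ is at least $c|t|^{-m_1}$ for some $m_1$. This gives the last assertion.\hfill$\Box$

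\mn
The main estimate is the following. It is essential that $R_0$ does not depend on $m$.

\mn
{\bf Proposition 5.} {\it There is an $R_0$ such that for all $L\in T_f^\vee$ and $m\in\dN_0$ we have $|L(p)|\le C_{L,m}\|p\|_{m,R_0}$ for $p\in\dC[x]$.}

\mn
{\bf Proof.} By (T1) there is an $M\ge1$ such that $M^2\sum t_j^2-\sum s_i^2>0$ on $K_f$. As in [S1], we apply Stengle's Positivstellensatz [St]. It gives $g,g'\in T_f$ with $(M^2\sum t_j^2-\sum s_i^2)g=1+g'$. The seminorm $N(p)=L(gpp^\ast)^{1/2}$ therefore satisfies
\begin{equation}\label{1}
L(pp^\ast)+\sum_iN(s_ip)^2\le M^2\sum_jN(t_jp)^2,\qquad p\in\dC[x].
\end{equation}
Let $l$ be the length of $s$, and put $R=6Ml^2\sqrt{d+1}$ and $R_0=2R$. By (\ref{1}) and the Cauchy--Schwarz inequality, it suffices to prove $N(p)\le C\|p\|_{m,R_0}$ for every $m$.

For a finite set $P$ of polynomials with $\|p\|_{m,R_0}\le1$, define
$$W_P=\max\big(|t|^m,\max_{p\in P}|p|\big),\qquad \|a\|_P^2=\int|a|^2W_P^{-2}|s|^{-2d-4}.$$
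The function $\log W_P$ is psh, and $\|a\|_P$ decreases as $P$ grows. On $\Omega_{R_0}$ the weight does not depend on $P$ and is comparable to $|t|^{-2m-2d-4}$. The entire functions with $\|a\|_P<\infty$ form a {\it finite-dimensional} space of polynomials. So the supremum $\kappa_P$ of $N$ over the unit ball of this space is finite. We shall bound it independently of $P$.

Consider the set of all polynomials $b$ such that $\|\sigma b\|_P\le1$ for some $P$. By Lemma 4 it is precompact for the above weighted norm over $\Omega_R$. Choose in it a finite $R^{-1}$-net $b_1,\dots,b_e$ for this norm. Choose $P_0$ with $\|\sigma b_i\|_{P_0}\le1$ for all $i$, and put $B=\max N(b_i)$.

Let $P\supseteq P_0$ and $\|\sigma b\|_P\le1$. Since $\sigma\ge R$ outside $\Omega_R$, there is an $i$ with $\|b-b_i\|_P\le3/R$. Hence
\begin{equation}\label{2}
N(b)\le B+3\kappa_P/R.
\end{equation}
Now let $a$ be a polynomial with $\|a\|_P\le1$. By Lemma 3(i), $a=\sum s_ia_i$ with $\||s|a_i\|_P\le\sqrt{d+1}$. The $a_i$ are then polynomials, and $\|\sigma t_ja_i\|_P\le\sqrt{d+1}$. From (\ref{1}) and (\ref{2}) we get
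$$N(a)\le M\sum_{i,j}N(t_ja_i)\le\frac R6\Big(B+\frac{3\kappa_P}R\Big)=\frac{RB}6+\frac{\kappa_P}2.$$
Thus $\kappa_P\le RB/3$ for all $P\supseteq P_0$. Finally, if $\|p\|_{m,R_0}\le1$, take $P=P_0\cup\{p\}$. Then $\|p\|_P^2\le\int|s|^{-2d-4}<\infty$, so $N(p)$ is bounded independently of $p$.\hfill$\Box$

\mn
{\bf Lemma 6.} {\it For each $l$ there is an $m\ge l$ such that, for all $a\in\cO_l$ and all $R$, some sequence of polynomials converges to $a$ with respect to $\|\cdot\|_{m,R}$.}

\mn
{\bf Proof.} Choose $m_2$ with $|d\sigma|\le C|t|^{m_2}$, and put $M=l+m_2+d+1$. Apply (T2) to $2R$, obtaining $R'$ and functions $u=u_k$. Let $\chi$ be a smooth function of $\sigma$ which is $1$ on $\Omega_{R'}$ and $0$ outside $\Omega_{2R'}$. Lemma 3(ii), with $\varphi=2u_k+2M\log|t|$, gives $v_k$ such that
$$\db v_k=a\db\chi,\qquad\int|v_k|^2e^{-2u_k}|t|^{-2M-4}\le Ce^{-2k}.$$
The entire function $p_k=\chi a-v_k$ is square integrable against a negative power of $|t|$, so it is a polynomial. On $\Omega_{2R}$ we have $a-p_k=v_k$, and this tends to zero in $L^2(\Omega_{2R},|t|^{-2(M+2+m_0)})$. By Lemma 4 we may take $m=M+2+m_0+m_1$.\hfill$\Box$

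\mn
{\bf Corollary 7.} {\it Each $L\in T_f^\vee$ extends to a linear functional on $\cO$ which is $\|\cdot\|_{m,R_0}$-continuous on every $\cO_m$. If $M>\|h_j\|_{0,R_0}$, then the functionals $p\mapsto L((M\pm h_j)p)$ belong to $T_f^\vee$.}

\mn
{\bf Proof.} Put $L(a)=\lim L(p_k)$, where $p_k\to a$ as in Lemma 6 with $R=R_0$. The norms decrease with $m$, so Proposition 5 shows that this is well defined, linear and continuous. For $g\in T_f$ and $a\in\cO$ we have $L(gaa^\ast)=\lim L(gp_kp_k^\ast)\ge0$.

Let $a_k\in\cO_0$ be the partial sums of the binomial series of $\sqrt{M\pm h_j}$. Then $a_k=a_k^\ast$, and $a_k^2\to M\pm h_j$ for $\|\cdot\|_{0,R_0}$. Hence $L((M\pm h_j)g)=\lim L(ga_k^2)\ge0$.\hfill$\Box$

\bn
{\bf 3. The fibres of a tame map}

\mn
{\bf Lemma 8.} {\it For $\lambda\in\dR^n$ the fibre $C_\lambda$ is an algebraic set defined over $\dR$. If a polynomial $q$ vanishes on $C_\lambda$, then some power of $q$ lies in $\sum_j(h_j-\lambda_j)\cO$.}

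\mn
{\bf Proof.} We may assume $h\not\equiv\lambda$. By (T1) and Riemann's extension theorem, $h$ extends to a proper holomorphic map on $U$. Its fibre $Z$ over $\lambda$ is a compact analytic subset of $X$, hence algebraic by Chow's theorem. The set $C_\lambda=Z\cap\dC^d$ is invariant under conjugation, so it has real equations.

For $l>\deg q$, the polynomial $q$ is a section of $\cO_X(lD)$ which vanishes on $D$, and therefore on all of $Z$. By the analytic Nullstellensatz there is an $e$ with $(|q|/|t|^l)^e\le C|h-\lambda|$ near $Z$. The left side is bounded and $h$ is proper, so this holds on all of $U$ with a larger $C$. Now apply Lemma 3(i) to $a=q^{e(d+2)}$, $g=h-\lambda$ and $\varphi=2M\log|t|$ with $M$ large. The resulting $a_j$ lie in $L^2(\Omega_R,|t|^{-2M})$ for every $R$. By Lemma 4 they belong to $\cO$.\hfill$\Box$

\mn
We also need Haviland's theorem [H]: a functional on $\dC[x]$ is given by a positive measure on a closed set $K\subseteq\dR^d$ if it is non-negative on all polynomials that are non-negative on $K$. In place of the direct integrals of [S2] we use Choquet's method of caps [C].

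\mn
{\bf Proof of Theorem 1.} Necessity was noted in Section 1. Suppose that all $f|C_\lambda$, $\lambda\in h(K_f)$, have property $(SMP)$ and that $f$ does not. By Haviland's theorem there are $L_0\in T_f^\vee$ and a polynomial $p\ge0$ on $K_f$ with $L_0(p)<0$.

Choose $\varepsilon_\alpha>0$ such that $\Phi(L)=\sum_\alpha\varepsilon_\alpha L(x^{2\alpha})$ satisfies $\Phi(L_0)\le1$. Since $L(x^\alpha)^2\le L(1)L(x^{2\alpha})$, the convex set $\{L\in T_f^\vee:\Phi(L)\le1\}$ is compact for pointwise convergence. So it has an extreme point $L$ with $L(p)<0$. The function $\Phi$ is additive and homogeneous, and it is positive on $T_f^\vee\setminus\{0\}$. Hence $\Phi(L)=1$, and $L$ spans an extreme ray of $T_f^\vee$.

By Corollary 7,
$$2ML=L((M+h_j)\,\cdot\,)+L((M-h_j)\,\cdot\,)$$
is a decomposition in $T_f^\vee$. Therefore $L(h_ja)=\lambda_jL(a)$ for some $\lambda_j\in\dR$ and all polynomials $a$. By Lemma 6 and continuity, the same holds for $a\in\cO$.

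Let $q$ be a real polynomial vanishing on $C_\lambda$. Lemma 8 gives $L(q^{2^e})=0$ for some $e\ge1$. Repeated use of the Cauchy--Schwarz inequality yields $L(q^2)=0$, and then $L(q\,\dC[x])=0$. Thus $L\in T_{f|C_\lambda}^\vee$. Since $L\ne0$, the set $K_f\cap C_\lambda$ is not empty, that is, $\lambda\in h(K_f)$. By assumption $L$ is given by a positive measure on $K_f$, which contradicts $L(p)<0$.

For property $(MP)$ the same argument is applied to a polynomial $p\ge0$ on $\dR^d$.\hfill$\Box$

\bn
{\bf 4. A plurisubharmonic function near a divisor that does not move}

\sn
Ueda [U] proved that a smooth compact curve of finite type with topologically trivial normal bundle has a strictly psh exhaustion near it. Koike [K] extended this to reduced trees of curves whose obstruction class is non-zero on every component. We need a version for non-reduced trees of rational curves, which these results do not cover. The idea of making a defining function harmonic along the curve and correcting it to second order is Ueda's.

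Let $X$ be a smooth complex projective rational surface. Let $F=\sum m_iF_i$, $m_i\in\dN$, be supported on a connected tree of smooth rational curves with normal crossings. We denote by $|s_F|$ the length of the canonical section of $\cO_X(F)$ in a smooth metric. Lengths of vectors and forms refer to a smooth Hermitian metric $g$ on the logarithmic tangent bundle $T_X(-\log F)$.

\mn
{\bf Proposition 9.} {\it Suppose that $F\cdot F_i=0$ for all $i$ and that $h^0(X,F)=1$. Then there are $\nu>0$ and a smooth real function $r$ on a punctured neighbourhood of $F$ such that:\\
(i) $r+\log|s_F|^2$ is bounded, and $c\le|\partial r|\le C$;\\
(ii) $|\partial\db r|\le Ce^{-5\nu r/12}$;\\
(iii) $e^{2\nu r/3}$ is strictly psh.}

\mn
{\bf Proof.} {\it Step 1. The obstruction.} The bundle $\cO_X(F)$ is trivial on $F_{\rm red}$, since it has degree zero on each component of a tree of rational curves. It is not trivial on the scheme $F$, because $H^1(X,\cO_X)=0$ would then give $h^0(X,F)\ge2$. So there is a largest $\nu\in(0,1)$ such that it is trivial on $Y=\lceil\nu F\rceil$. It is non-trivial on $Y^+=\lfloor\nu F\rfloor+F_{\rm red}$.

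Cover $F$ by finitely many coordinate bidiscs, with each node in only one of them. We can choose local equations $w_j$ of $F$ whose ratios are $w_k/w_j=e^{\xi_{jk}}$, where $(\xi_{jk})$ is a cocycle of $\cO_X(-Y)$. After changing coordinates, $w_j=z_1^m$, or $w_j=z_1^mz_2^{m'}$ at a node. A partition of unity gives smooth functions $\eta_j$ with $\eta_k-\eta_j=\xi_{jk}$. They are smooth multiples of the local equations of $Y$, and they vanish near the nodes. Then $w=w_je^{-\eta_j}$ and $\beta=\db\eta_j$ are globally defined near $F$. Dropping the index $j$, put
$$\tau=-\log w_j,\qquad \zeta=-\log w=\tau+\eta=\rho+i\vartheta.$$

The class of $(\xi_{jk})$ in $H^1(\cO_{Y^+})$ is non-zero, and this group injects into $H^2(X,\cO_X(-Y^+))$. Up to sign, the image of the class is represented by $\db(\chi\beta)$, where $\chi$ is a cut-off function equal to $1$ near $F$. By Serre duality and Stokes' theorem there is a form $\Theta\in H^0(X,K_X+Y^+)$ such that
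\begin{equation}\label{3}
\int_{\{\rho={\rm const}\}}\beta\wedge\Theta\quad\text{is non-zero and independent of }\rho\gg0.
\end{equation}

\sn
{\it Step 2. Analysis on the level surfaces.} We use local holomorphic coordinates $(z,\tau)$, where $z=z_2$, or $z=\log z_2$ at a node. In them $g$ is comparable to the Euclidean metric, and $g$ and the coordinate changes have bounded derivatives. Let $S^\alpha$ be the class of functions, forms or vector fields all of whose derivatives in these coordinates are $O(\rho^Ce^{-\alpha\rho})$, with $C$ depending on the order. The same symbol denotes an error term of this class. Different choices of $\tau$ agree modulo $S^\nu$ and constants. We have $\eta\in S^\nu$, and $\Theta=P\,dz\wedge d\tau$ with $P\in S^{-\nu}$ and $|P|\le Ce^{\nu\rho}$.

For large $\rho$ the map $w$ is a proper submersion. Let $\Sigma$ run through the connected components of its level sets. These are closed real surfaces. They are mutually homologous outside $F$, because the punctured neighbourhood is connected. On $\Sigma$ the function $z$ is a local coordinate, and
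\begin{equation}\label{4}
d\tau=-\eta_z\,dz-\eta_{\bar z}\,d\bar z+S^{2\nu}.
\end{equation}
The surfaces $\Sigma$ have uniformly bounded geometry and area $O(\rho)$. The part of $\Sigma$ that meets the support of $\beta$ has bounded area. We claim:

\sn
$(\ast)$ {\it Let $\gamma\in S^\alpha$, $\alpha\ge\nu$, be a family of $2$-forms on the surfaces $\Sigma$ with $\int_\Sigma\gamma=0$. Then there is a $\phi\in S^\alpha$, real if $\gamma$ is real, with $i\partial\db\phi|_\Sigma=\gamma+S^{3\nu}$.}

\sn
Solve $\frac12\Delta\phi\,dA=\gamma$, $\int_\Sigma\phi\,dA=0$ on each $\Sigma$. The surface is connected and covered by $O(\rho)$ discs of fixed size, so its Poincar\'e constant is $O(\rho^C)$. Interior elliptic estimates then bound all tangential derivatives of $\phi$. Transversal derivatives are bounded inductively, by applying to both equations the lifts of $\partial/\partial\rho$ and $\partial/\partial\vartheta$ orthogonal to $\Sigma$. Their commutators with $\Delta$ are tangential operators with coefficients in $S^0$. Thus $\phi\in S^\alpha$. By (\ref{4}), the error $i\partial\db\phi|_\Sigma-\gamma$ lies in $S^{\alpha+\nu}$, and its integral is zero. Repeating the step once proves $(\ast)$.

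Since $\partial\db\zeta=d\beta$ is exact, $(\ast)$ gives $\phi\in S^\nu$ with $\partial\db(\zeta+\phi)|_\Sigma\in S^{3\nu}$. Put
$$H=\eta+\phi,\qquad a=(H+\bar H)_{z\bar\tau},\qquad b=\overline{H_{\bar z}}.$$
Then $H_{z\bar z}\in S^{2\nu}$. It follows that the forms $a\,dz$ and $b\,dz$ on $\Sigma$ are independent of the chart, and closed, modulo $S^{2\nu}$. The same holds for $P\,dz$ modulo $S^0$. We patch these forms by a partition of unity and write $\|\cdot\|$ for the $L^2$-norm on $\Sigma$.

\sn
{\it Step 3. Two estimates.} We show that, for large $\rho$,
\begin{equation}\label{5}
\|b\|\ge c\,e^{-\nu\rho}\rho^{-1/2},\qquad \|a+\nu b\|\le Ce^{-\nu\rho}\rho^{-1}.
\end{equation}
By (\ref{4}), $\Theta|_\Sigma=-P\eta_{\bar z}\,dz\wedge d\bar z+S^\nu$. On $\{\rho={\rm const}\}$ we have $d\tau=i\,d\vartheta+S^\nu$, and hence $\beta\wedge\Theta=i\,d\vartheta\wedge(-P\eta_{\bar z}\,dz\wedge d\bar z)+S^\nu$. The period $\int_\Sigma\Theta$ does not depend on $\Sigma$, since $\Theta$ is closed. Comparison with (\ref{3}) shows that it is non-zero. By Stokes' theorem, $\int_\Sigma P\phi_{\bar z}\,dz\wedge d\bar z\to0$. As $\bar b=\eta_{\bar z}+\phi_{\bar z}$, we obtain
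$$0<\Big|\int_\Sigma\Theta\Big|\le Ce^{\nu\rho}\rho^{1/2}\|b\|+o(1).$$
This is the first estimate.

For the second, let $V=\partial_\tau+v\partial_z$, where $v=0$ in charts without a node. In the chart of a node put
$$v=-\frac1{m'}\,\chi_0\Big(\frac{m'\log|z_2|}{\log|w_j|}\Big),$$
with a smooth real function $\chi_0$ that is $0$ near $0$ and $1$ near $1$. Then $|dv|\le C/\rho$, and for large $\rho$ the support of $dv$ lies where $\eta=0$. Away from the nodes, $V$ is $-1/m_i$ times the Euler field normal to $F_i$. So the local fields agree modulo $S^\delta$ for some small $\delta\in(0,\nu)$, and we patch them.

Write $\equiv$ for congruence modulo $S^{\nu+\delta}$. Near a smooth point of $F$ we have $\eta\equiv0$ if $\nu m\notin\mathbb Z$. Otherwise $\eta\equiv e^{-\nu\tau}\eta_0(z)$ with $\eta_0$ smooth. In both cases $(V+\nu)\eta\equiv\bar V\eta\equiv0$. The global functions $\psi=(V+\nu)\phi$ and $\psi'=\bar V\phi$ therefore satisfy $\psi\equiv(V+\nu)H$ and $\psi'\equiv\bar VH$. Using $H_{z\bar z}\equiv0$, we get
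\begin{equation}\label{6}
\psi_{\bar z}\equiv H_{\bar z\tau}+\nu\bar b+v_{\bar z}\phi_z,\qquad \psi'_z\equiv H_{z\bar\tau}+v_z\phi_{\bar z},
\end{equation}
and
$$\phi_{z\bar z}\equiv-(\eta_{\bar z})_z,\qquad \psi_{z\bar z}\equiv(v_{\bar z}\phi_z)_z,\qquad \psi'_{z\bar z}\equiv(v_z\phi_{\bar z})_{\bar z}.$$
Multiply these three congruences by $\bar\phi$, $\bar\psi$ and $\bar\psi'$, respectively, and integrate by parts on $\Sigma$. The error terms are $O(\rho^Ce^{-(2\nu+\delta)\rho})$. Since $\|\beta\|\le Ce^{-\nu\rho}$, the first congruence gives $\|d\phi\|\le Ce^{-\nu\rho}$. The other two then give $\|d\psi\|+\|d\psi'\|\le Ce^{-\nu\rho}/\rho$. As $a=H_{z\bar\tau}+\overline{H_{\bar z\tau}}$, the second estimate in (\ref{5}) follows from (\ref{6}).

\sn
{\it Step 4. The second order correction.} Put $r=2\re(\zeta+\phi)+\phi'$, with a real $\phi'\in S^{2\nu}$ to be chosen. Locally $r=\tau+\bar\tau+y$ with $y\in S^\nu$, so (i) and (ii) hold. Moreover,
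$$y_{z\bar z}\in S^{2\nu},\qquad y_{z\bar\tau}=a+S^{2\nu},\qquad y_z=\eta_z+\phi_z+b+S^{2\nu}.$$
Let $\kappa=2\nu/3$. The Hermitian matrix of $\partial\db r+\kappa\,\partial r\wedge\db r$ has $\tau\bar\tau$-entry $\kappa+S^\nu$. Its determinant is
$$\kappa y_{z\bar z}-|a|^2-2\kappa\re(a\overline{y_z})+S^{3\nu}.$$
Define $\gamma$ by $\partial\db r|_\Sigma=\gamma\,dz\wedge d\bar z$. By (\ref{4}), $\gamma=y_{z\bar z}-2\re(a\overline{\eta_z})+S^{3\nu}$. Hence the determinant equals $\kappa\gamma+Q+S^{3\nu}$, where
$$Q=-|a|^2-2\kappa\re\big(a\,\overline{(b+\phi_z)}\big).$$
Modulo $S^{3\nu}$, the expression $Q\,i\,dz\wedge d\bar z$ is a global form on $\Sigma$. The term containing $\phi_z$ contributes only $S^{3\nu}$ to its integral, by Stokes' theorem. So (\ref{5}) yields
$$\int_\Sigma Q\,i\,dz\wedge d\bar z=(2\kappa\nu-\nu^2+o(1))\,\|b\|^2\ge c\,e^{-2\nu\rho}\rho^{-1}.$$
Let $\mu\in S^{2\nu}$ be this integral divided by the area of $\Sigma$. By $(\ast)$ we can choose $\phi'$ such that
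$$\kappa\,i\partial\db\phi'|_\Sigma=\mu\,dA-Q\,i\,dz\wedge d\bar z+S^{3\nu}.$$
The determinant is then at least $c\,e^{-2\nu\rho}\rho^{-2}$ for large $\rho$. This proves (iii).\hfill$\Box$

\bn
{\bf 5. Sets in the plane}

\sn
Let $K=K_f\subseteq\dR^2$ be regular at infinity. We use the compatible completions of Plaumann and Scheiderer [PS1]. Blow up real points and pairs of conjugate points at infinity of $\mathbb P^2$, until the divisor at infinity and the Zariski closure of $\partial K$ together have normal crossings at infinity. Call the resulting surface $X$. The set $X\setminus\dC^2$ is a tree of smooth rational curves.

Near each of its points at infinity, the closure $\bar K$ of $K$ in $X$ is a union of closed quadrants. Thus a component at infinity either meets $\bar K$ in a set containing an arc, or is disjoint from $\bar K$. Let $D_j$ be the components of the first kind and $E_i$ those of the second kind.

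The next lemma is essentially [PS2, Proposition 5.4] together with standard facts on surfaces.

\mn
{\bf Lemma 10.} {\it Suppose that $K$ is not totally stable and that $\cB_0(K)=\dR$. Then there is a conjugation invariant divisor $F$, supported on some of the $E_i$, which satisfies the assumptions of Proposition 9.}

\mn
{\bf Proof.} Let $0\ne p\in\cB_m(K)$ have pole orders $a_i$ along $E_i$ and $b_j$ along $D_j$. The $b_j$ are bounded above in terms of $m$. The divisor $\sum a_iE_i+\sum b_jD_j$ is linearly equivalent to the closure of the affine zero divisor of $p$. Hence $\sum_ia_iE_i\cdot E_k\ge-C$ for all $k$. If the matrix $(E_i\cdot E_k)$ were negative definite (or empty), its inverse would have non-positive entries. The $a_i$, and so $\deg p$, would then be bounded above, and $K$ would be totally stable.

Therefore some connected component of $\bigcup E_i$ is not negative definite. By the Perron--Frobenius theorem it is the support of an effective divisor $F$ such that either $F^2>0$, or $F\cdot F_i=0$ for all components $F_i$ of $F$. In the second case we take $F$ primitive, which determines it uniquely.

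A polynomial with poles only on the $E_i$ is bounded on $K$, and so are its real and imaginary parts. Hence $h^0(X,kF)=1$ for all $k\ge1$. By the Riemann--Roch theorem this excludes $F^2>0$.

The conjugate $\bar F$ is either equal to $F$ or disjoint from it. In the latter case $F$ and $\bar F$ are numerically proportional, by the Hodge index theorem. They have the same degree with respect to a real ample divisor, and $X$ is rational, so they are linearly equivalent. This contradicts $h^0(X,F)=1$.\hfill$\Box$

\mn
{\bf Proposition 11.} {\it Under the assumptions of Lemma 10 there is a tame map which is bounded on $K$ and injective outside a curve.}

\mn
{\bf Proof.} Let $U=X\setminus F$, and take $r$ and $\nu$ from Proposition 9. Then $U$ has an exhaustion function that is strictly psh outside a compact set. By Grauert's theorem [G], there is a proper holomorphic map of $U$ onto a Stein space which is an isomorphism outside finitely many compact curves. By Narasimhan's theorem [Na], this Stein space has a proper injective holomorphic map into $\dC^5$.

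Compose the two maps, and replace each coordinate $a$ by the pair $(a+a^\ast)/2$, $(a-a^\ast)/2i$. We obtain a proper holomorphic map $h:U\to\dC^{10}$ which is real on $\dR^2$ and injective outside a curve. It is bounded on $K$, because $\bar K$ is a compact subset of $U$. It remains to show that $h$ is tame.

Choose a real very ample divisor $A$, supported at infinity, such that $A+F$ is base point free and $1,x_1,x_2\in H^0(X,A)$. Let $t$ be a real basis of $H^0(X,A)$ containing these three elements. Extend it to a real basis $s$ of $H^0(X,A+F)$. Then $\sigma$ is comparable to $1/|s_F|$, so (T1) follows from the properness of $h$. The form $\omega=i\partial\db\log|t|^2$ extends to a K\"ahler form on $X$.

For (T2) we must replace the psh function $e^{2\nu r/3}$ by functions of logarithmic growth. Put
$$G_n(r)=n\log\big(1+e^{3\nu r/4}/n\big).$$
These functions are convex and increasing. They increase to $e^{3\nu r/4}$ as $n\to\infty$, and $(G_n')^2/G_n''=e^{3\nu r/4}$. By Proposition 9(iii), the Levi form of $r$ is positive on $\ker\partial r$. By (i) and (ii), its value on any vector $\xi$ is therefore at least $-Ce^{-5\nu r/12}|\partial r(\xi)|\,|\xi|$. Completing the square gives
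$$i\partial\db\,G_n(r)\ge-C\,\frac{(G_n')^2}{G_n''}\,e^{-5\nu r/6}g=-Ce^{-\varepsilon r}g,\qquad\varepsilon=\nu/12,$$
with $C$ independent of $n$.

The bounded function $\chi=\sum_i|s_{F_i}|^{2\varepsilon}$ satisfies
$$i\partial\db\chi+C\omega\ge\omega+\varepsilon^2\sum_i|s_{F_i}|^{2\varepsilon}\,i\,\partial\log|s_{F_i}|^2\wedge\db\log|s_{F_i}|^2$$
on $U$. Near $F$ the right side is at least $ce^{-\varepsilon r}g$. Hence there is a psh function $\theta=C_1\chi+C_2\log|t|^2\ge0$ on $\dC^2$ such that $\theta+G_n(r)$ is psh near $F$ for {\it all} $n$.

Given $R$, choose a large $r_0$ such that $\Omega_R$ does not meet $\{r>r_0\}$. Define $r_1$ by $e^{2\nu r_1/3}=e^{2\nu r_0/3}+1$. For $k\in\dN$ put
$$\psi_1=k\,(e^{2\nu r/3}-e^{2\nu r_0/3})^+,\qquad \psi_2=G_n(r)-e^{3\nu r_1/4}.$$
Extended by zero, $\psi_1$ is psh on $U$. At $r=r_1$ we have $\psi_2<0<\psi_1$ for all $n$. Since $3/4>2/3$, we can choose first $r_2>r_1$ and then $n$ such that $\psi_2>\psi_1$ at $r=r_2$.

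Let $\psi=\max(\psi_1,\psi_2)$ on $\{r_1\le r\le r_2\}$, $\psi=\psi_2$ on $\{r\ge r_2\}$, and $\psi=\psi_1$ elsewhere. Then $u=\theta+\psi$ is psh, non-negative and of logarithmic growth. It equals $\theta$ on $\Omega_R$, and $u\ge k$ on $\{r\ge r_1\}$. As $\theta$ does not depend on $R$ or $k$, and $r_1$ does not depend on $k$, this proves (T2).\hfill$\Box$

\mn
{\bf Proof of Theorem 2.} (i): If $K$ is not totally stable, then either a non-constant polynomial is bounded on $K$, or Proposition 11 applies. Conversely, let $h$ be tame and bounded on $K$, with $h_1$ non-constant. Take $R>1$ with $K\subseteq\Omega_R$ and $\Omega_R\ne\emptyset$. By Lemma 6, all powers of $h_1$ are limits on $\Omega_R$ of polynomials from a single space $\cB_m(K)\otimes\dC$. So this space is infinite-dimensional.

(ii): Suppose that $K$ is totally stable. Then it does not lie on a curve, so $\dim K=2$. In a representation of $p\in T_f$ as a weighted sum of squares, each summand belongs to $\cB_{\deg p}(K)$. So the degrees of the summands are bounded in terms of $\deg p$. By Scheiderer's theorem [Sc, Theorem 5.4], such degree bounds exclude $(MP)$ when $\dim K\ge2$. Since both properties pass to $f|C$, the conditions are necessary.

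Conversely, assume these conditions and take $h$ from (i). Each $C_\lambda$ is a proper algebraic subset of $\dC^2$, so it lies on a curve $C$. Hence $f|C_\lambda$ inherits the property from $f|C$, and Theorem 1 applies.\hfill$\Box$

\bn
{\bf 6. Applications}

\sn
Combined with a known argument for curves (see [P, Section 5]), Theorem 2 gives a condition that depends only on the set.

\mn
{\bf Corollary 12.} {\it Let $K_f\subseteq\dR^2$ be regular at infinity and not totally stable. Suppose that for every irreducible curve $C$ with $K_f\cap C$ infinite, some polynomial is bounded and non-constant on $K_f\cap C$. Then $f$ has property $(SMP)$.}

\mn
{\bf Proof.} Let $C=\{q=0\}$, where $q$ is a product of distinct irreducible polynomials $q_i$. Suppose that $K_f\cap\{q_i=0\}$ is infinite. The elements of $\dR[x]/(q_i)$ that are bounded on this set form an infinite-dimensional space, while the ideal generated by $q/q_i$ has finite codimension. Hence some multiple $h_i$ of $q/q_i$ is bounded on $K_f\cap C$ and non-constant modulo $q_i$. The map formed by these $h_i$ has finite fibres on $K_f\cap C$. So $f|C$ has property $(SMP)$ by Theorem 1 and [S1]. Now apply Theorem 2.\hfill$\Box$

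\mn
In the examples the coordinates are called $x,y,z$.

\mn
{\bf Examples.} 1.) Mondal and Netzer [MN, Section 3] consider the basic closed regular set $K=K_+\cup K_-$, where
$$K_\pm=\{(x,y)\in\dR^2:x\ge1,\ 1\le x^3y\pm x^6-x\le2\}.$$
They prove that $\cB_0(K)=\dR$ and $\dim\cB_1(K)=\infty$. We show that {\it every defining sequence of $K$ has property $(SMP)$.} In particular, Theorem 1 is strictly stronger than the fibre theorem for polynomials.

Let $C=\{q=0\}$ be irreducible with $K\cap C$ infinite. Suppose that every place at infinity of $C$ is a limit of points of $K\cap C$. Then $x$ has a pole at each of these places, so we may take $q$ monic in $y$, of degree $e\ge1$. All Puiseux roots of $q$ at $x=\infty$ have the form
$$y=\pm x^3+x^{-2}+O(x^{-3}).$$
Their sum is a polynomial in $x$, but it contains the term $ex^{-2}$. This is a contradiction.

So some place at infinity is not such a limit. By the Riemann--Roch theorem, and since $\dR[C]$ has finite codimension in its normalization, a non-constant element of $\dR[C]$ has poles only at this place and its conjugate. It is bounded on $K\cap C$, and Corollary 12 applies.

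\sn
2.) {\it Regularity cannot be omitted in Theorem 2(ii).} Let $q=y^2-xy+1$ and
$$f=\big((4-x^2)q^2,\ 4y^2-2xy+1,\ (x+3)(1+y^2)\big).$$
The hyperbola $\Gamma=\{q=0\}$ is parametrized by $(x,y)=(u+u^{-1},u)$. The set $K_f$ is the union of the strip $[-2,2]\times\dR$ and the part of $\Gamma$ where $u^2\ge1/2$ and $x\ge-3$. It is not totally stable, because $x^kq\in\cB_2(K_f)$ for all $k$.

Every curve lies in a curve $C=\{qp=0\}$ with $q\nmid p$. For large $N$, the polynomial $p\,(x-y)^N$ restricts on $\Gamma$ to a non-constant polynomial in $u^{-1}$. So it is bounded on $K_f\cap C$, and its fibres meet $\Gamma$ in finite sets. On each of these fibres in $K_f\cap C$ the polynomial $x$ is bounded, and the fibres of $x$ there are finite sets or full lines. By Theorem 1, applied twice, and [S2, Lemma 8], $f|C$ has property $(SMP)$.

Nevertheless $f$ does not have property $(SMP)$. We construct $L\in T_f^\vee$ with $L(x+3)<0$. For $p=\sum p_k(x)y^k$ let
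$$\alpha_k(p)=\frac1{2\pi}\int_0^{2\pi}p_k(2\cos\theta)\,d\theta,$$
and let $\beta_k(p)$ be the coefficient of $u^k$ in the Laurent polynomial $p|_\Gamma$. Let $V_n$ be the space of $p$ with $\deg_yp\le n$ and $\deg_up|_\Gamma\le n$. We define
$$L_1=\alpha_0-4\beta_1,\qquad L_n=L_{n-1}+c_n(\alpha_n+\beta_n),$$
with constants $c_n$ to be chosen. Since $L_n=L_{n-1}$ on $V_{n-1}$, the limit $L$ exists, and $L(x+3)=-1$.

Let $e$ be one of the eight products of distinct $f_j$, and put $W_n=\{g\in\dR[x,y]:eg^2\in V_n\}$. Define $\|g\|^2=\sum_k\int g_k(2\cos\theta)^2d\theta$, inserting the weight $4-x^2$ if $f_1$ is a factor of $e$. The forms $\alpha_k(eg^2)$ and $\beta_k(eg^2)$ are bounded on $W_n$. For $\beta_k$ this holds because it is a Fourier coefficient on the circle $u=e^{i\theta}$, where $x=2\cos\theta$ and $|y|=1$; it vanishes if $f_1$ is a factor of $e$. We claim that
\begin{equation}\label{7}
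(\alpha_n+\beta_n)(eg^2)\ge c\,\operatorname{dist}(g,W_{n-1})^2,\qquad g\in W_n.
\end{equation}

The space $W_n$ is given by conditions $\deg_yg\le a$ and $\deg_ug|_\Gamma\le b$, the second being absent if $f_1$ is a factor of $e$. According to parity, $W_{n-1}$ is cut out by none, one or both of the equations $g_a=0$ and $\beta_b(g)=0$. The left side of (\ref{7}) dominates the corresponding terms $\|g_a\|^2$ and $\beta_b(g)^2$, because the leading coefficients of $e$ are positive (after removal of the weight).

If $a=0$, or if $f_1$ is a factor of $e$, we remove $g_a$ by subtracting $g_ay^a$. In the other cases with $a\ge1$ we have $b\ge0$. We then subtract $g_ay^a-\pi(x)$, where the polynomial $\pi$ cancels all non-negative powers of $u$ on $\Gamma$. By Parseval's identity, $\|\pi\|\le\sqrt2\,\|g_a\|$. What remains is at most one continuous linear condition, and (\ref{7}) follows.

For $n=1$ we have $W_1=\dR$ if $e=1$, and $W_1=0$ otherwise; also $L_1(1)=1$. By (\ref{7}) and induction, sufficiently large $c_n$ give $L_n(eg^2)\ge\varepsilon_n\|g\|^2$ on $W_n$ for all $e$, with $\varepsilon_n>0$. Thus $L\in T_f^\vee$. Since $x+3\ge0$ on $K_f$, the sequence $f$ does not have property $(SMP)$.

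\sn
3.) In higher dimensions one might hope that $(SMP)$ holds whenever it holds on all totally stable algebraic sections, where polynomials are now counted as functions on the section. {\it This is false for regular sets in $\dR^3$.} With $f$ from Example 2, let
$$\tilde f=\big(f_1+z,\ f_2+z,\ f_3+z,\ z,\ c-z(1+x^2+y^2)\big),\qquad c>0.$$
The first four inequalities define the epigraph of a continuous function. Choose $c$ outside the countable set of local minimum values of $z(1+x^2+y^2)$ on this epigraph. Then $K_{\tilde f}$ is the closure of its interior.

The polynomial $z$ is bounded on $K_{\tilde f}$. Its fibres are compact for $z>0$, and the fibre $z=0$ is $K_f$. So $\tilde f$ does not have property $(SMP)$. On the other hand, by Theorem 1 and Example 2, $\tilde f|Z$ has property $(SMP)$ for every algebraic set $Z$ that does not contain the plane $z=0$. If $Z$ contains this plane, then $K_{\tilde f}\cap Z$ is not totally stable. This is shown by the powers of $z$ if $z$ takes infinitely many values on it, and by the polynomials $x^kq$ otherwise.

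\mn
{\it Remarks.} Theorem 1 holds in every dimension and for every defining sequence. We have not obtained a necessary and sufficient criterion like Theorem 2(ii) for irregular planar sets or for $d\ge3$. Examples 2 and 3 show that such a criterion must involve further obstructions. Condition (T2) entered the proof of Theorem 1 only through Lemma 6. We do not know whether Theorem 1 remains true for all real entire maps that satisfy (T1).

\bn
{\bf References}

{\small
\begin{itemize}
\item[{[C]}] G. Choquet, {\it Lectures on Analysis, Vol. II}, Benjamin, New York, 1969.
\item[{[CMN]}] J. Cimpri\v c, M. Marshall, T. Netzer, Closures of quadratic modules, Israel J. Math. 183 (2011); arXiv:0904.1468.
\item[{[G]}] H. Grauert, \"Uber Modifikationen und exzeptionelle analytische Mengen, Math. Ann. 146 (1962), 331--368.
\item[{[H]}] E. K. Haviland, On the momentum problem for distribution functions in more than one dimension II, Amer. J. Math. 58 (1936), 164--168.
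\item[{[H\"o]}] L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.
\item[{[K]}] T. Koike, Ueda theory for compact curves with nodes, Indiana Univ. Math. J. 66 (2017); arXiv:1507.00109.
\item[{[MN]}] P. Mondal, T. Netzer, How fast do polynomials grow on semialgebraic sets?, Adv. Math. 252 (2014); arXiv:1305.1215.
\item[{[Na]}] R. Narasimhan, Imbedding of holomorphically complete complex spaces, Amer. J. Math. 82 (1960), 917--934.
\item[{[N]}] T. Netzer, An elementary proof of Schm\"udgen's theorem on the moment problem of closed semi-algebraic sets, Proc. Amer. Math. Soc. 136 (2008), 529--537.
\item[{[P]}] D. Plaumann, Sums of squares on reducible real curves, Math. Z. 265 (2010); arXiv:0808.0460.
\item[{[PS1]}] D. Plaumann, C. Scheiderer, The ring of bounded polynomials on a semi-algebraic set, Trans. Amer. Math. Soc. 364 (2012); arXiv:1002.1870.
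\item[{[PS2]}] D. Plaumann, C. Scheiderer, Toric completions and bounded functions on real algebraic varieties, J. London Math. Soc. 94 (2016); arXiv:1507.03034.
\item[{[Sc]}] C. Scheiderer, Non-existence of degree bounds for weighted sums of squares representations, J. Complexity 21 (2005), 823--844.
\item[{[S1]}] K. Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets, Math. Ann. 289 (1991), 203--206.
\item[{[S2]}] K. Schm\"udgen, On the moment problem of closed semi-algebraic sets, J. Reine Angew. Math. 558 (2003), 225--234. Numbering as in arXiv:math/0203207.
\item[{[S3]}] K. Schm\"udgen, A general fibre theorem for moment problems and some applications, Israel J. Math. 218 (2017); arXiv:1502.00825.
\item[{[Sk]}] H. Skoda, Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids, Ann. Sci. \'Ecole Norm. Sup. (4) 5 (1972), 545--579.
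\item[{[St]}] G. Stengle, A Nullstellensatz and a Positivstellensatz in semialgebraic geometry, Math. Ann. 207 (1974), 87--97.
\item[{[U]}] T. Ueda, On the neighborhood of a compact complex curve with topologically trivial normal bundle, J. Math. Kyoto Univ. 22 (1983), 583--607.
\end{itemize}}

\end{document}
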